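\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\renewcommand{\P}{\mathbb P}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\db}{\bar\partial}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Upper Bounds for the Norm of the Minimal Residual Polynomial in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a compact set $S\subset\C^d$, let $L_n(S,z)$ be the least supremum norm on $S$ of a polynomial of degree at most $n$ with the value $1$ at $z$. The Bernstein--Walsh lemma gives $L_n\geq\kappa^n$, where $\kappa=\exp(-V(z))$ and $V$ is the extremal function of $S$. For $d=1$, reverse inequalities $L_n\leq C\kappa^n$ are known as Totik--Widom bounds. We prove such bounds in every dimension. If $S$ has $C^{1,1}$ boundary, with no assumption on its convexity or topology, then the geometric mean of $L_n/\kappa^n$ over each level surface of $V$ is at most an explicit constant independent of $n$. Moreover, $L_n/\kappa^n$ is bounded at every point where $V$ is nondegenerate, and the Chebyshev polynomials of $S$ obey a Totik--Widom bound in almost every direction. Exceptional points cannot be avoided: for $d\geq2$, we construct a smooth strongly pseudoconvex set for which $L_n/\kappa^n$ is unbounded at all points of an open set.
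\end{abstract}

\noindent\emph{Mathematics Subject Classification (2020):} 41A17, 41A50, 32U35, 32W20

\noindent\emph{Keywords:} Bernstein--Walsh lemma, Chebyshev polynomial, Extremal function, Minimal residual polynomial, Totik--Widom bound, Widom factor

\section{Introduction}

Let $S\subset\C^d$ be compact and not pluripolar. We write $\P_n$ for the complex polynomials in $d$ variables of total degree at most $n$, and $\|\cdot\|_S$ for the supremum norm on $S$. Given $z\in\C^d$, we study the minimum deviation
\begin{equation}\label{Ln}
L_n(S,z):=\min\bigl\{\|P\|_S:P\in\P_n,\ P(z)=1\bigr\}.
\end{equation}
A minimizer is called a \emph{minimal residual polynomial}. By the theorem of Siciak and Zakharyuta, see \cite[Ch.\,5]{Klimek},
\[
\kappa(S,z):=\lim_{n\to\infty}\sqrt[n]{L_n(S,z)}=\exp(-V(z)).
\]
Here the \emph{extremal function} $V$ is the supremum of all plurisubharmonic (psh) functions $u\leq\log^+|x|+O(1)$ with $u\leq0$ on $S$. For $d=1$ it is the Green's function. The Bernstein--Walsh lemma says that the \emph{Widom factor}
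\begin{equation}\label{Wn}
W_n(S,z):=\frac{L_n(S,z)}{\kappa(S,z)^n}
\end{equation}
is at least $1$.

For $d=1$, problem \eqref{Ln} governs the convergence of Krylov subspace methods \cite{DTT,Kuijlaars}. For $d\geq2$, it plays the same role for polynomials in commuting normal matrices, and $1/L_n$ is the largest factor by which polynomial extrapolation from $S$ to $z$ can amplify an error. In both cases one wants to know how accurately $\kappa^n$ describes $L_n$.

In one variable, much is known. Schiefermayr \cite{Sch} improved the lower bound to $W_n\geq2/(1+\kappa^{2n})$ for finitely many real intervals and real $z$. Upper bounds independent of $n$, for $W_n$ or for its analogue for monic polynomials, go back to Widom \cite{Widom} and Totik \cite{Totik} and are named after them. They hold for real Parreau--Widom sets \cite{CSZ1,CSZ5} and for quasidisks \cite{AN}; see \cite{DZ} for recent work. These proofs rest on tools of one variable, such as alternation, conformal mapping and the placing of individual zeros.

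In several variables, $L^2$ methods bound $W_n$ by a power of $n$ when $V$ is H\"older continuous, compare \cite{DMN}. Widom factors of multivariate Chebyshev polynomials were introduced by Alpan, Bayraktar and Levenberg \cite{ABL}, who obtained lower bounds and treated product sets. We know of no Totik--Widom bound in the literature for general smooth sets in $\C^d$, $d\geq2$.

Throughout the paper we assume that
\begin{equation}\label{S}
S\ \text{is compact and is a union of closed balls of radius}\ r>0.
\end{equation}
The closure of every bounded open set with $C^{1,1}$ boundary has this property for some $r$. Our main result is the inequality
\begin{equation}\label{UB0}
1\leq\exp\int\log W_n(S,z)\,d\mu_t(z)\leq\frac{e^d}{d+1}\Bigl(\frac Rr\Bigr)^{2d}\qquad(n\geq0,\ t>0).
\end{equation}
Here $\mu_t$ is the equilibrium measure of $\{V\leq t\}$, and $R$ is the radius of a ball with the same transfinite diameter as $S$. We also show that $\sup_nW_n(S,z)<\infty$ at each point where $V$ is nondegenerate. For a smooth sublevel set of a psh function, this covers $\mu_t$-almost all points for almost all $t$. In contrast to the case $d=1$, the bound can fail on an open set, even if $S$ is smooth and strongly pseudoconvex.

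All the upper bounds come from one device. The polynomial $\sum_kf_kf_{n-k}$, formed from orthonormal polynomials $f_k$ of degree $k$, is bounded on $S$ by Bessel's inequality, while its terms can be made to add up without cancellation at $z$. This converts sharp $L^2$ estimates into uniform estimates with no loss of a power of $n$.

Section\,2 contains this device and a comparison lemma for orthogonal polynomials. We prove \eqref{UB0} in Section\,3 and the pointwise bound in Section\,4. The counterexample is in Section\,5, and Section\,6 deals with Chebyshev polynomials.

\section{Properties of Orthogonal Polynomials on Unions of Balls}

Let $\lambda$ be Lebesgue measure. Orthogonality refers to $L^2(S)=L^2(S,\lambda)$. We normalize $dd^c=\frac i\pi\partial\db$. The letters $c,C$ without index denote positive constants that do not depend on the degree.

For a finite-dimensional space $E$ of polynomials with orthonormal basis $(e_j)$, put
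\[
K_E(z):=\sum_j|e_j(z)|^2=\max\bigl\{|P(z)|^2:P\in E,\ \|P\|_{L^2(S)}=1\bigr\}.
\]
Thus $E$ contains a unit vector $f$ with $f(z)=\sqrt{K_E(z)}$. We write $K_n$ for $K_E$ if $E=\P_n$, and $\pi_k:=K_k-K_{k-1}$ if $E=\P_k\ominus\P_{k-1}$, where $\P_{-1}=\{0\}$. For the unit ball, $\pi_k(z)=c_k|z|^{2k}$ with
\[
c_k:=\frac{(k+d)!}{\pi^d\,k!}.
\]

\begin{lemma}\label{Lemma-Product}
Let $(f_i)_{i\in I}$ be an orthonormal family in $\P_n$, and let $i\mapsto i'$ be a permutation of $I$. Then
\[
\Bigl\|\sum_{i\in I}f_if_{i'}\Bigr\|_S\leq M_n:=r^{-2d}\sum_{k=0}^nc_k=O(n^{d+1}).
\]
\end{lemma}
\begin{proof}
For $x\in S$, the Cauchy--Schwarz and Bessel inequalities give $|\sum f_i(x)f_{i'}(x)|\leq\sum|f_i(x)|^2\leq K_n(x)$. The point $x$ lies in a closed ball of radius $r$ contained in $S$. Replacing $S$ by this ball increases $K_n(x)$, and for the ball $K_n(x)\leq M_n$.
\end{proof}

The next lemma is well known. We include the short proof.

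\begin{lemma}\label{Lemma-Cont}
The function $V-\frac12\log(1+|x|^2)$ extends continuously to $\CP^d$. In particular, $V$ is uniformly continuous, and the Robin function
\[
\rho(x):=\lim_{s\to\infty}\bigl(V(e^sx)-s\bigr)
\]
exists as a locally uniform limit on $\C^d\setminus\{0\}$.
\end{lemma}
\begin{proof}
Let $Q(x):=\inf_a\log^+(|x-a|/r)$, where $a$ runs over the centres of the balls in \eqref{S}. Then $V\leq Q$ and $Q=0$ on $S$, so $V$ is the largest psh minorant of $Q$. Subtract $\frac12\log(1+|x|^2)$ from both functions. We obtain a continuous function $\tilde Q$ on $\CP^d$ and its largest $\omega$-psh minorant $\tilde V$, where $\omega$ is the Fubini--Study form. For unitary $g$, the function $\tilde V\circ g-\|\tilde Q\circ g-\tilde Q\|_\infty$ is another such minorant. Hence $\|\tilde V\circ g-\tilde V\|_\infty\leq\|\tilde Q\circ g-\tilde Q\|_\infty$, and $\tilde V$ is continuous.
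\end{proof}

We shall use the following case of Berndtsson's theorem on direct images \cite[Thm.\,1.2]{Bern09}, for the line bundle $\mathcal O(m)$ on $\CP^q$. It is stated there for smooth weights and extends to the present ones by regularization.

\begin{lemma}[Berndtsson\,\cite{Bern09}]\label{Lemma-Bern}
Let $\Omega\subset\C^j$ be open, let $m>q$ be integers, and let $u$ be psh on $\Omega\times\C^q$. Suppose that $u(\sigma,x)-\log^+|x|$ is bounded, locally uniformly in $\sigma$. Give the polynomials of degree at most $m-q-1$ on $\C^q$ the norms
\[
\|P\|_\sigma^2:=\int_{\C^q}|P|^2e^{-2mu(\sigma,\cdot)}\,d\lambda .
\]
If the linear functionals $\xi_\sigma$ depend holomorphically on $\sigma$, then $\log\|\xi_\sigma\|_\sigma^*$ is psh on $\Omega$, where $\|\cdot\|^*_\sigma$ is the dual norm.
\end{lemma}

From this we derive a comparison lemma, by the method of Berndtsson and Lempert \cite{BL}. Fix $w\in(0,\infty)^d$, give the monomial $x^\beta$ the weight $\langle w,\beta\rangle$, and put $\delta_\sigma x:=(e^{w_1\sigma}x_1,\ldots,e^{w_d\sigma}x_d)$.

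\begin{lemma}\label{Lemma-Deg}
Let $u\geq0$ be continuous and psh on $\C\times\C^d$, with $u(s+i\tau,x)=u(s,\delta_{i\tau}x)$ for real $s,\tau$, and $u(0,\cdot)=0$ on $S$. Suppose that $u(s,x)-\log^+|x|$ is bounded for $s\geq0$, $x\in\C^d$, and that $u(s,\cdot)\to u_\infty$ pointwise as $s\to\infty$. Let $p$ be a linear combination of monomials of weight $w_0$, and let $E$ be the span of the monomials of smaller weight. Then
\[
\min_{P\in p+E}\int_S|P|^2\,d\lambda\leq\int_{\{u_\infty=0\}}|p|^2\,d\lambda .
\]
\end{lemma}
\begin{proof}
Take $m$ so large that $p+E\subset\P_{m-d-1}$, and use the norms of Lemma\,\ref{Lemma-Bern}. By dominated convergence, $\|\cdot\|_s$ tends to the norm $\|\cdot\|_\infty$ defined by $u_\infty$.

Let $\xi\neq0$ be a functional vanishing on $E$, and put $\xi_\sigma(P):=e^{w_0\sigma}\xi(P\circ\delta_{-\sigma})$. Then $\xi_s(x^\beta)=e^{(w_0-\langle w,\beta\rangle)s}\xi(x^\beta)$. Hence $\xi_s$ converges as $s\to\infty$, and $\xi_s(p)=\xi(p)$. The subharmonic function $\log\|\xi_\sigma\|^*_\sigma$ depends only on $s=\re\sigma$, so it is convex in $s$. It is bounded above for $s\geq0$ and is therefore nonincreasing. Thus
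\[
\|\xi\|_0^*\geq\lim_{s\to\infty}\|\xi_s\|_s^*\geq|\xi(p)|/\|p\|_\infty .
\]
By the Hahn--Banach theorem, some $P\in p+E$ has $\|P\|_0\leq\|p\|_\infty$. Since $u(0,\cdot)=0$ on $S$,
\[
\int_S|P|^2\,d\lambda\leq\int_{\C^d}|p|^2e^{-2mu_\infty}\,d\lambda .
\]
Now let $m\to\infty$.
\end{proof}

\section{An Inequality for the Minimum Deviation}

For $t>0$, the equilibrium measure
\[
\mu_t:=\bigl(dd^c\max(V,t)\bigr)^d
\]
is a probability measure on $\{V=t\}$. For $d=1$, it is the harmonic measure of this level curve at infinity.

To define $R$, let $\mathcal H$ be the class of psh functions $u$ on $\C^d$ such that $u-u_0$ is bounded and constant on each punctured complex line through $0$, where $u_0:=\log|x|$. We have $\rho\in\mathcal H$. For $u\in\mathcal H$, the current $dd^cu$ descends to $\CP^{d-1}$, and $\MA(u):=(dd^cu)^{d-1}$ is a probability measure there. Put
\[
\mathcal E(u):=\frac1d\sum_{j=0}^{d-1}\int_{\CP^{d-1}}(u-u_0)\,(dd^cu)^j\wedge(dd^cu_0)^{d-1-j},\qquad R:=\exp(-\mathcal E(\rho)).
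\]
By Rumely's formula \cite{Rumely}, $R$ is the ratio of the transfinite diameters of $S$ and of the unit ball. It is at most the radius of any ball containing $S$.

A family $(u_s)_{0\leq s\leq1}$ in $\mathcal H$ is called a \emph{subgeodesic} if $u_{\re\sigma}(x)$ is psh in $(\sigma,x)$ for $0<\re\sigma<1$. The energy $\mathcal E$ has the following standard properties, see \cite{BBGZ} and \cite[Sec.\,2]{Bern15}:
\begin{itemize}
\item[(E1)] $\mathcal E(v)-\mathcal E(u)\leq\int(v-u)\MA(u)$ for $u,v\in\mathcal H$;
\item[(E2)] $\mathcal E$ is convex along subgeodesics;
\item[(E3)] any two elements of $\mathcal H$ are joined by a subgeodesic which is uniformly Lipschitz in $s$ and along which $\mathcal E$ is affine.
\end{itemize}

Let $H_k$ be the space of homogeneous polynomials of degree $k$. For $u\in\mathcal H$, put
\[
B_k^u(x):=\max\Bigl\{|p(x)|^2:p\in H_k,\ \int_{\{u\leq0\}}|p|^2\,d\lambda=1\Bigr\}.
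\]
The proof of the next lemma combines convexity arguments of the kind used by Donaldson \cite{Donaldson} and Berman \cite{Berman}.

\begin{lemma}\label{Lemma-Circled}
For every $k\geq0$,
\[
\int\bigl(\log B_k^\rho-2k\rho\bigr)\MA(\rho)\geq\log\bigl(c_kR^{-2d}\bigr).
\]
\end{lemma}
\begin{proof}
For $d=1$ this is an identity, so let $d\geq2$. Join $\rho_0:=u_0$ to $\rho_1:=\rho$ as in (E3). Since $\rho_s$ is convex and Lipschitz in $s$, it has a bounded right derivative $\dot\rho$ at $s=0$. By (E1), $s\mathcal E(\rho)=\mathcal E(\rho_s)\leq\int(\rho_s-\rho_0)\MA(u_0)$. Hence
\begin{equation}\label{slope}
\mathcal E(\rho)\leq a:=\int\dot\rho\,\MA(u_0).
\end{equation}
For $p\in H_k$, integration along lines through $0$ gives
\begin{align*}
\int_{\{\rho_s\leq0\}}|p|^2\,d\lambda&=\int_{|x|\leq1}|p|^2e^{-2(k+d)(\rho_s-\rho_0)}\,d\lambda\\
&=\frac{\pi}{k+d}\int_{\C^{d-1}}|p(1,y)|^2e^{-2(k+d)\rho_s(1,y)}\,d\lambda(y).
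\end{align*}
Put $\psi_s:=\log(B_k^{\rho_s}/c_k)$, so that $\psi_0=2ku_0$. Apply Lemma\,\ref{Lemma-Bern} with $q=d-1$, $m=k+d$ and the functionals $p\mapsto p(x)$. It shows that $\psi_{\re\sigma}(x)$ is psh in $(\sigma,x)$.

Let $p_1,\ldots,p_N$ be a basis of $H_k$ which is orthonormal on the unit ball. Its Gram matrix on $\{\rho_s\leq0\}$ is continuous in $s$ and equals $I-2(k+d)sA+o(s)$ as $s\to0$, where $A_{ij}=\int_{|x|\leq1}\dot\rho\,p_i\bar p_j\,d\lambda$. Since $\sum|p_j|^2=c_k|x|^{2k}$, the trace of $A$ is $Na$. It follows that
\[
\frac{\psi_s-\psi_0}{s}\longrightarrow2(k+d)\,\frac{\sum_{i,j}A_{ij}\bar p_ip_j}{c_k|x|^{2k}}\qquad(s\to0)
\]
in $C^2(\CP^{d-1})$. By orthogonality, the limit has mean value $2(k+d)a$ with respect to $\MA(u_0)$.

If $k=0$, then $\psi_s$ is a convex function of $s$ alone. So $\psi_1\geq2da\geq2d\mathcal E(\rho)$, as claimed.

If $k\geq1$, then $U_s:=\psi_s/(2k)$ is a subgeodesic with $U_0=u_0$. By (E2), (E1) and \eqref{slope},
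\[
\mathcal E(U_1)\geq\lim_{s\to0}\frac{\mathcal E(U_s)}s\geq\lim_{s\to0}\int\frac{U_s-U_0}{s}\MA(U_s)=\frac{k+d}k\,a\geq\frac{k+d}k\,\mathcal E(\rho).
\]
Using (E1) once more, we get
\[
\int(\psi_1-2k\rho)\MA(\rho)\geq2k\bigl(\mathcal E(U_1)-\mathcal E(\rho)\bigr)\geq2d\,\mathcal E(\rho).\qedhere
\]
\end{proof}

We can now show that balls are extremal for the growth of orthogonal polynomials. For $d=1$ and $t\to\infty$, this is the classical lower bound for the leading coefficient of the Bergman polynomials.

\begin{theorem}\label{Thm-L2}
For all $k\geq0$ and $t>0$,
\begin{equation}\label{L2}
\int\log\pi_k\,d\mu_t\geq2kt+\log\bigl(c_kR^{-2d}\bigr).
\end{equation}
Equality holds if $S$ is a ball.
\end{theorem}
\begin{proof}
Let $(P_j)$ be an orthonormal basis of $\P_k\ominus\P_{k-1}$. The parts $\hat P_j$ of degree $k$ form a basis of $H_k$, so $\hat\pi_k:=\sum|\hat P_j|^2$ is positive away from $0$. Among all polynomials in $\P_k$ whose part of degree $k$ is $p=\sum a_j\hat P_j$, the one of least norm is $\sum a_jP_j$. Apply Lemma\,\ref{Lemma-Deg} with $w=(1,\ldots,1)$ and
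\[
u(\sigma,x):=\max\bigl(V(e^\sigma x)-\re\sigma,\,0\bigr),\qquad u_\infty=\max(\rho,0).
\]
We obtain $\sum|a_j|^2\leq\int_{\{\rho\leq0\}}|p|^2\,d\lambda$. Consequently, $\hat\pi_k\geq B_k^\rho$.

The function $\log\pi_k$ is psh, and $(dd^cV)^d=0$ on $\{V>0\}$. For $0<t<s$, the Lelong--Jensen formula \cite[Ch.\,III, \S6]{Demailly} therefore gives
\[
\int\log\pi_k\,d\mu_s-\int\log\pi_k\,d\mu_t=\int_t^sd\tau\int_{\{V<\tau\}}dd^c\log\pi_k\wedge(dd^cV)^{d-1}.
\]
The inner integral is at most $2k$, because $\log\pi_k\leq2k\log^+|x|+O(1)$. Thus $\int\log\pi_k\,d\mu_t-2kt$ is nonincreasing in $t$, and it suffices to bound its limit.

The measure $\mu_t$ is the image of $(dd^cu(t,\cdot))^d$ under $x\mapsto e^tx$. By Lemma\,\ref{Lemma-Cont}, $u(t,\cdot)\to u_\infty$ locally uniformly. So the measures $(dd^cu(t,\cdot))^d$ converge weakly to $(dd^cu_\infty)^d$, and for large $t$ their supports lie in a fixed compact subset of $\C^d\setminus\{0\}$. On this subset, $e^{-2kt}\pi_k(e^tx)\to\hat\pi_k(x)$ uniformly. The measure $(dd^cu_\infty)^d$ is carried by $\{\rho=0\}$, and its image in $\CP^{d-1}$ is $\MA(\rho)$, see \cite{BT}. Hence the limit is
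\[
\int\log\hat\pi_k\,(dd^cu_\infty)^d=\int(\log\hat\pi_k-2k\rho)\MA(\rho),
\]
and Lemma\,\ref{Lemma-Circled} gives \eqref{L2}. For a ball, $\pi_k=c_kR^{-2d}e^{2kV}$ outside $S$.
\end{proof}

The main result follows quickly.

\begin{theorem}\label{Thm-UB}
Let $S\subset\C^d$ satisfy \eqref{S}. Then, for all $n\geq0$ and $t>0$,
\begin{equation}\label{UB}
\exp\int\log W_n(S,z)\,d\mu_t(z)\leq\frac{e^d}{d+1}\Bigl(\frac Rr\Bigr)^{2d}.
\end{equation}
\end{theorem}
\begin{proof}
Fix $z$, and choose unit vectors $f_k\in\P_k\ominus\P_{k-1}$ with $f_k(z)=\sqrt{\pi_k(z)}$. The polynomial $P:=\sum_{k=0}^nf_kf_{n-k}$ lies in $\P_n$, and $\|P\|_S\leq M_n$ by Lemma\,\ref{Lemma-Product}. By the inequality of the arithmetic and geometric means,
\[
\frac{M_n}{L_n(S,z)}\geq P(z)=\sum_{k=0}^n\sqrt{\pi_k(z)\pi_{n-k}(z)}\geq(n+1)\prod_{k=0}^n\pi_k(z)^{1/(n+1)}.
\]
Take logarithms and integrate with respect to $\mu_t$. The terms $2kt$ in \eqref{L2} have the mean value $nt$, and $V=t$ on the support of $\mu_t$. So the left side of \eqref{UB} is at most $(R/r)^{2d}$ times the ratio of the arithmetic to the geometric mean of $c_0,\ldots,c_n$.

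The numbers $\pi^dc_k=\prod_{j=1}^d(k+j)$ have the arithmetic mean $\frac1{d+1}\prod_{j=1}^d(n+j+1)$. For each $j\geq1$,
\[
\prod_{k=0}^n\frac{k+j}{n+j+1}\geq\frac{(n+1)!}{(n+2)^{n+1}}\geq e^{-(n+1)}.
\]
Hence the ratio of the two means is at most $e^d/(d+1)$.
\end{proof}

\begin{remark}
Since $W_n\geq1$, Theorem\,\ref{Thm-UB} says that $-\frac1n\log L_n(S,\cdot)$ converges to $V$ at the rate $O(1/n)$ in $L^1(\mu_t)$, uniformly in $t$. A bound for $W_n$ by a power of $n$ gives only $O((\log n)/n)$.
\end{remark}

\section{A Pointwise Bound}

If $V(z)=0$, then $W_n(S,z)=1$. At the other points we use the following notion.

\begin{definition}\label{Def}
A point $z$ with $V(z)>0$ is \emph{nondegenerate} if there are a complex hyperplane $H$ through $z$, a holomorphic polynomial $q$ with $\re q(z)=V(z)$, and $c>0$, such that
\[
V(x)\geq\re q(x)+c\,|x-z|^2\qquad\text{for all}\ x\in H\ \text{near}\ z.
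\]
\end{definition}

For $d=1$, every point with $V(z)>0$ is nondegenerate. For general $d$, it suffices that $V$ has a Taylor expansion of second order at $z$ whose Levi form is positive definite on some hyperplane.

We need two $L^2$ theorems. The form of H\"ormander's estimate given here can be found in \cite[Appendix]{Blocki05}.

\begin{lemma}[H\"ormander; Ohsawa and Takegoshi\,\cite{OT}]\label{Lemma-Horm}
Let $B\subset\C^d$ be an open ball, and let $\varphi$ be psh on $B$.
\begin{enumerate}
\item[(i)] Let $\eta$ be a smooth $\db$-closed $(0,1)$-form with $i\bar\eta\wedge\eta\leq h\,i\partial\db\varphi$, where $h\geq0$ is locally bounded. Then $\db u=\eta$ has a solution with $\int_B|u|^2e^{-\varphi}\,d\lambda\leq\int_Bh\,e^{-\varphi}\,d\lambda$.
\item[(ii)] If $H$ is a complex hyperplane, each holomorphic function $f$ on $B\cap H$ has a holomorphic extension $F$ to $B$ with $\int_B|F|^2e^{-\varphi}\,d\lambda\leq C\int_{B\cap H}|f|^2e^{-\varphi}\,d\lambda_H$, where $C$ depends only on $B$.
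\end{enumerate}
\end{lemma}

The next lemma turns a holomorphic function into a polynomial and gains a factor $1/k$ on $S$. The twisting argument in its proof is that of Berndtsson and Charpentier \cite{BC} and B\l ocki \cite{Blocki13}.

\begin{lemma}\label{Lemma-Twist}
Let $V(z)>0$, and let $B$ be an open ball containing $\{V\leq V(z)+3\}$. For all large $k$ and every holomorphic $F$ on $B$, there is $P\in\P_{k+1}$ with $P(z)=F(z)$ and
\[
\int_S|P|^2\,d\lambda\leq\frac Ck\int_B|F|^2e^{-2kV}\,d\lambda .
\]
\end{lemma}
\begin{proof}
Put $t:=V(z)$. Fix a smooth function $\chi$ supported in $[t/4,t+3]$ and equal to $1$ on $[t/2,t+2]$, and let $k>\max(4/t,1)$. By Lemma\,\ref{Lemma-Cont}, convolution gives a smooth psh function $v$ with $V\leq v\leq V+1/k$. Put $y:=v+1/k$ and
\begin{gather*}
a(v):=(2k+2)v-\log y+e^{-kv}+e^{-v},\\
\varphi:=a(v)+2d\log|x-z|,\qquad\psi:=-\log y .
\end{gather*}
For $v\geq0$ we have $a'>0$ and $a''=(1+\theta)/y^2$, where $\theta:=y^2(k^2e^{-kv}+e^{-v})$. Hence $\varphi$ is psh, and $i\partial\db\varphi\geq a''(v)\,i\partial v\wedge\db v$.

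On a large ball $B'\supset B$, let $u$ be the solution of $\db u=\chi'(v)F\,\db v$ of least norm with respect to the weight $e^{\psi-\varphi}$. It exists by Lemma\,\ref{Lemma-Horm}\,(i), since $\psi$ is bounded on $B'$. Then $ue^\psi$ is orthogonal to the holomorphic functions with respect to the weight $e^{-\varphi}$. So it is the solution of least norm, for this weight, of
\[
\db(ue^\psi)=e^\psi\bigl(\chi'(v)F-u/y\bigr)\db v .
\]
Write $d\Lambda:=e^{2\psi-\varphi}\,d\lambda$, $G:=y\chi'(v)F$ and $\Theta:=1/(1+\theta)<1$. Lemma\,\ref{Lemma-Horm}\,(i) yields
\[
\int_{B'}|u|^2\,d\Lambda\leq\int_{B'}\Theta\,|G-u|^2\,d\Lambda\leq\int_{B'}\Bigl(\frac{1+\Theta}2\,|u|^2+\frac{2}{1-\Theta}\,|G|^2\Bigr)d\Lambda .
\]
The density of $\Lambda$ is comparable to $y^{-1}e^{-(2k+2)v}|x-z|^{-2d}$, uniformly in $k$. On the support of $\chi'(v)$, the quantities $y$ and $|x-z|$ lie between positive constants, and $\theta\geq c$. Therefore
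\begin{equation}\label{twist}
\int(1-\Theta)|u|^2\,d\Lambda\leq C\int_B|F|^2e^{-2kV}\,d\lambda .
\end{equation}
Letting $B'$ exhaust $\C^d$ and passing to a weak limit, we get a solution $u$ on $\C^d$ which satisfies \eqref{twist}.

The function $P:=\chi(v)F-u$ is entire. Near $z$, the function $u$ is holomorphic and the weight in \eqref{twist} is not integrable, so $u(z)=0$ and $P(z)=F(z)$. For large $|x|$, this weight is at least a constant times $|x|^{-2k-4-2d}$, so $P\in\P_{k+1}$. On $S$ we have $0\leq v\leq1/k$. Hence $P=-u$ and $\theta\geq1/e$ there, and the weight is at least $ck$. The assertion follows from \eqref{twist}.
\end{proof}

\begin{theorem}\label{Thm-Point}
Let $S\subset\C^d$ satisfy \eqref{S}, and let $z$ be nondegenerate. Then there is $C$ such that
\[
\kappa(S,z)^n\leq L_n(S,z)\leq C\,\kappa(S,z)^n\qquad(n\geq0).
\]
\end{theorem}
\begin{proof}
Let $H$ and $q$ be as in Definition\,\ref{Def}, and $B$ as in Lemma\,\ref{Lemma-Twist}. Suppose first that $d\geq2$. Take a cut-off function $\chi$ on $H$ which equals $1$ near $z$ and has small support. Then $|e^{kq}|^2e^{-2kV}\leq e^{-2ck|x-z|^2}$ on the support of $\chi$. On $B\cap H$, solve $\db u=e^{kq}\db\chi$ by Lemma\,\ref{Lemma-Horm}\,(i), with
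\[
\varphi=2kV+2(d-1)\log|x-z|+|x|^2 .
\]
The norm of $u$ is exponentially small in $k$, and $u(z)=0$. So $f:=\chi e^{kq}-u$ is holomorphic, and
\[
|f(z)|=e^{kV(z)},\qquad\int_{B\cap H}|f|^2e^{-2kV}\,d\lambda_H\leq Ck^{1-d}.
\]
For $d=1$, we have $H=\{z\}$ and simply put $f(z):=e^{kV(z)}$.

Extend $f$ by Lemma\,\ref{Lemma-Horm}\,(ii) with $\varphi=2kV$, and apply Lemma\,\ref{Lemma-Twist}. For large $k$ we obtain $P\in\P_{k+1}$ with $|P(z)|=e^{kV(z)}$ and $\int_S|P|^2\,d\lambda\leq Ck^{-d}$. Thus
\begin{equation}\label{Klow}
K_k(z)\geq c\,k^de^{2kV(z)}\qquad(k\geq1).
\end{equation}

Since $V(z)>0$, there are $l\geq1$ and $Q\in\P_l$ with $\|Q\|_S\leq1$ and $|Q(z)|\geq2$. Multiplication by $Q$ shows that $K_{k+l}(z)\geq4K_k(z)$. Hence, for $i\geq1$, the space $\P_{(i+1)l}\ominus\P_{il}$ contains a unit vector $f_i$ with
\[
f_i(z)\geq\sqrt{3K_{il}(z)}\geq c\,i^{d/2}e^{ilV(z)}.
\]
For large $n$, put $N:=\lfloor n/l\rfloor-2$. Then $P:=\sum_{i=1}^{N-1}f_if_{N-i}$ lies in $\P_n$, and $P(z)\geq c\,n^{d+1}e^{nV(z)}$. By Lemma\,\ref{Lemma-Product}, $\|P\|_S\leq Cn^{d+1}$.
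\end{proof}

To see that nondegenerate points are typical, we use a regularity theorem.

\begin{lemma}[Chu, Tosatti and Weinkove\,{\cite[Thm.\,1.1]{CTW}}]\label{Lemma-CTW}
Let $(M,\omega)$ be a compact K\"ahler manifold with smooth weakly pseudoconcave boundary, and let $\varphi_0$ be smooth on $M$ with $\omega+dd^c\varphi_0\geq0$. Then the upper envelope of the $\omega$-psh functions whose boundary values do not exceed $\varphi_0$ is locally of class $C^{1,1}$.
\end{lemma}

\begin{corollary}\label{Cor}
Let $S=\{\Psi\leq0\}$ be compact and nonempty, where $\Psi$ is smooth and psh on $\C^d$ and $d\Psi\neq0$ on $\{\Psi=0\}$. Then, for almost every $t>0$,
\[
\sup_nW_n(S,z)<\infty\qquad\text{for}\ \mu_t\text{-almost every}\ z.
\]
\end{corollary}
\begin{proof}
Let $M$ be the complement of the interior of $S$ in $\CP^d$. Its boundary is weakly pseudoconcave. Put $\ell:=\frac12\log(1+|x|^2)$ and take $A>\max_S\ell$. Choose a ball $B\supset S$ with $\ell>A$ on $\partial B$, and $b>0$ with $b\Psi<\ell-A$ on $\partial B$. A regularized maximum of $b\Psi$ and $\ell-A$ on $B$, continued by $\ell-A$ outside $B$, is a smooth psh function $v$ which vanishes on $\partial S$.

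Apply Lemma\,\ref{Lemma-CTW} with the Fubini--Study form and $\varphi_0:=v-\ell$. The envelope is $V-\ell$. Indeed, $V-\ell$ is a competitor, and if $u-\ell$ is another one, then $\max(u,0)$, extended by $0$ to $S$, is psh and hence at most $V$. So $V$ is locally $C^{1,1}$ outside $S$, and it has a Taylor expansion of second order almost everywhere there.

On $\{V>0\}$ we have $\int_0^\infty\mu_t\,dt=dV\wedge d^cV\wedge(dd^cV)^{d-1}$. This measure is absolutely continuous. Up to a null set, its density is positive only where $\partial V\neq0$ and the Levi form of $V$ is positive definite on $\ker\partial V$. Such points are nondegenerate, and Theorem\,\ref{Thm-Point} applies.
\end{proof}

\section{A Smooth Set with Unbounded Widom Factors}

For $d=1$, Theorem\,\ref{Thm-Point} bounds $W_n(S,z)$ at every point. We now show that this is false in all higher dimensions. The construction uses an obstacle problem with infinitely many small contact sets, in the spirit of Schaeffer \cite{Schaeffer}. Ross and Witt Nystr\"om \cite{RWN} used obstacle problems to produce degenerate solutions of the Monge--Amp\`ere equation.

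\begin{theorem}\label{Thm-Ex}
Let $d\geq2$. There are a strongly pseudoconvex set $S\subset\C^d$ as in Corollary\,\ref{Cor}, a nonempty open set $O\subset\C^d$ and a sequence $n_g\to\infty$ such that $W_{n_g}(S,z)\to\infty$ for all $z\in O$.
\end{theorem}
\begin{proof}
Write $D(a,s)$ for open discs in $\C$, and put $X:=D(i,\frac12)$. We use the weak Harnack inequality: if a domain contains $\overline X$ and a circle $\Gamma$, then there is a constant $A$ such that the mean over $\Gamma$ of any nonnegative superharmonic function $u$ is at most $A\inf_Xu$.

\emph{1. Choice of discs.} For $g\geq1$, let $r_g:=2^{-g}/20$ and $\Delta_g:=D(2^{-g},r_g)$. The closed discs with these centres and radii $4r_g$ are disjoint. Let $\Omega$ be $D(0,2)$ minus the closure of $\bigcup_g\Delta_g$. Let $A_g$ be a Harnack constant for $\Omega$ and the circle $|\zeta-2^{-g}|=2r_g$, and choose an integer
\[
N_g>4gA_g/\log2 .
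\]
Take $N_g$ disjoint discs $D(\zeta_{gl},2s_g)\subset\Delta_g$ with real centres. Let $\Omega_g$ be the union of $\Omega$ with the part of $\overline{\Delta_g}$ where all $|\zeta-\zeta_{gl}|>s_g/2$. Let $B_g$ be a Harnack constant for $\Omega_g$ and all the circles $|\zeta-\zeta_{gl}|=s_g$. Choose $\varepsilon_g<s_g/2$ with
\[
\log(s_g/\varepsilon_g)>4gB_g .
\]

\emph{2. Choice of a weight.} If the numbers $a_g>0$ are small enough, there is a smooth function $f\geq0$ on $\R$ with $f''\geq-1$, $f=0$ on $(-\infty,0]$, and $f(\xi)=a_g(\xi-\zeta_{gl})^2$ for $|\xi-\zeta_{gl}|\leq s_g$. Put
\[
Q_0(\zeta):=(\im\zeta)^2+f(\re\zeta),\qquad q_g(\zeta):=(\im\zeta)^2+a_g(\re\zeta)^2 .
\]
The equilibrium problem in the field $q_g$, see \cite[Ch.\,I]{ST}, provides a probability measure $\nu_g$ with compact support and a constant $F_g$ with the following property: the function $U_g(\zeta):=\int\log|\zeta-\xi|\,d\nu_g(\xi)+F_g$ is continuous and $U_g\leq q_g$, with equality on the support. For small $m_g>0$, put
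\[
U_{gl}(\zeta):=m_gU_g\bigl((\zeta-\zeta_{gl})/\sqrt{m_g}\bigr).
\]
This subharmonic function has Riesz mass $m_g$, supported on a compact set $E_{gl}\subset D(\zeta_{gl},\varepsilon_g)$. On $D(\zeta_{gl},s_g)$ we have $U_{gl}\leq Q_0$, with equality on $E_{gl}$. As $m_g\to0$, the function $U_{gl}$ tends to $0$ locally uniformly, and with all derivatives away from $\zeta_{gl}$.

Take cut-off functions $0\leq\chi_{gl}\leq1$ supported in $D(\zeta_{gl},s_g)$ and equal to $1$ on $D(\zeta_{gl},s_g/2)$, and put
\[
\varphi:=\sum_{g,l}U_{gl},\qquad Q:=Q_0+\sum_{g,l}(1-\chi_{gl})U_{gl},\qquad\gamma:=\sum_gN_gm_g .
\]
We let $m_g$ decrease so fast that $\gamma<\infty$, that $\varphi$ is continuous and subharmonic with $\varphi=\gamma\log|\zeta|+O(1)$ at infinity, and that $Q$ is smooth with $\Delta Q\geq\frac12$. Since $Q-\varphi=Q_0-\sum\chi_{gl}U_{gl}$, we have $\varphi\leq Q$ on $\C$. Equality holds on both of the compact sets
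\[
E':=\{0\}\cup\bigcup_{g,l}E_{gl},\qquad E'':=E'\cup[-1,0].
\]
Let $G'$ and $G''$ be the Green's functions, with pole at infinity, of the unbounded components of their complements. Then $G''<G'$ on $X$.

\emph{3. The set.} Write the points of $\C^d$ as $z=(\zeta,x')$ with $x'\in\C^{d-1}$. Let $b$ be a smooth concave function on $\R$ with $b=1$ on $(-\infty,4]$ and $b(9)=0$. Put
\[
\Psi(\zeta,x'):=|x'|^2e^{2Q(\zeta)}-b(|\zeta|^2),\qquad S:=\{\Psi\leq0\}.
\]
The set $S$ is compact, $\Psi$ is psh, and $d\Psi\neq0$ on $\{\Psi=0\}$. Where $x'\neq0$, the function $\Psi$ is strictly psh. At boundary points with $x'=0$, the complex tangent space is $\{d\zeta=0\}$, and the Levi form is positive on it. So $S$ is strongly pseudoconvex. The psh function
\[
v(z):=\frac{\log|x'|+\varphi(\zeta)}{1+\gamma}
\]
is at most $\log^+|z|+O(1)$ and is nonpositive on $S$. Hence $v\leq V$. Define
\[
O:=\{z:\zeta\in X,\ G''(\zeta)<v(z)<G'(\zeta)\},\qquad n_g:=\Bigl\lfloor\frac{1+\gamma}{2m_g}\Bigr\rfloor .
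\]

\emph{4. The estimate.} Fix $z=(\zeta_0,x')\in O$. Let $n=n_g$ and $P\in\P_n$ with $\|P\|_S\leq1$. Write $P(\zeta,wx'/|x'|)=\sum_jp_j(\zeta)w^j$, where $\deg p_j\leq n-j$. By Cauchy's estimate, $|p_j|\leq e^{jQ}$ on $D(0,2)$. Put $\delta_j:=n-(1+\gamma)j$. The function $\log|p_j|-j\varphi$ is subharmonic off $E'$, nonpositive on $E''$, and at most $\delta_j\log|\zeta|+O(1)$ at infinity. By the maximum principle,
\begin{equation}\label{pj}
\log|p_j|-j\varphi\leq\delta_jG'\qquad\text{and}\qquad\log|p_j|-j\varphi\leq\delta_jG''
\end{equation}
on the respective domains. Use the first inequality if $\delta_j<0$ and the second if $\delta_j\geq0$. With some $\eta>0$ depending only on $z$, we get
\begin{equation}\label{tail}
|p_j(\zeta_0)|\,|x'|^j\leq e^{nv(z)-\eta|\delta_j|}.
\end{equation}

Now fix $L>0$ and consider $j$ with $|\delta_j|\leq L$ and $p_j\not\equiv0$. For large $g$ we have $\frac14\leq jm_g\leq\frac34$. By \eqref{pj}, the function
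\[
u:=j\varphi-\log|p_j|+L\sup_{D(0,2)}G'
\]
is nonnegative and superharmonic in the part of $D(0,2)$ where $G'$ is defined. We claim that $u(\zeta_0)>g$, and distinguish two cases.
\begin{enumerate}
\item[(a)] Some disc $D(\zeta_{gl},s_g)$ contains no zero of $p_j$. By Jensen's formula, the mean of $u$ over $|\zeta-\zeta_{gl}|=s_g$ exceeds its mean over $|\zeta-\zeta_{gl}|=\varepsilon_g$ by $jm_g\log(s_g/\varepsilon_g)>gB_g$. Hence $u(\zeta_0)>g$.
\item[(b)] Each of these $N_g$ discs contains a zero of $p_j$. Then the mean of $u$ over $|\zeta-2^{-g}|=2r_g$ exceeds its mean over $|\zeta-2^{-g}|=4r_g$ by at least $N_g(1-jm_g)\log2>gA_g$. Again $u(\zeta_0)>g$.
\end{enumerate}
So for these $j$, the left side of \eqref{tail} is at most $e^{nv(z)+CL-g}$. The numbers $\delta_j$ are more than $1$ apart, and $v\leq V$. Summing over $j$, we obtain
\[
\frac1{W_{n_g}(S,z)}\leq(2L+1)e^{CL-g}+\frac{2e^{-\eta L}}{1-e^{-\eta}}
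\]
for large $g$. Let $g\to\infty$ and then $L\to\infty$.
\end{proof}

\begin{remark}
By Fatou's lemma, $\int_O\log W_{n_g}\,d\lambda\to\infty$. Thus neither in Theorem\,\ref{Thm-UB} nor in Corollary\,\ref{Cor} can the equilibrium measures be replaced by Lebesgue measure.
\end{remark}

\section{An Inequality for Chebyshev Polynomials}

Finally, we normalize by the leading coefficient. For a multi-index $\alpha$, let $|\alpha|:=\alpha_1+\ldots+\alpha_d$. Write $\beta\prec\alpha$ if $|\beta|<|\alpha|$, or if $|\beta|=|\alpha|$ and $\beta_i<\alpha_i$ at the first place where they differ. A \emph{Chebyshev polynomial} $T_\alpha$ has the least norm $t_\alpha:=\|T_\alpha\|_S$ among the polynomials $x^\alpha+\sum_{\beta\prec\alpha}a_\beta x^\beta$.

Let $\Sigma:=\{\theta\in(0,\infty)^d:\sum\theta_i=1\}$. Zakharyuta \cite{Zakh} proved that $t_\alpha^{1/|\alpha|}$ has a limit $\tau(\theta)$ as $|\alpha|\to\infty$ and $\alpha/|\alpha|\to\theta\in\Sigma$, and that $\log\tau$ is convex. Let $h$ be the extension of $\log\tau$ to $(0,\infty)^d$ which is homogeneous of degree one. Since $t_{j\alpha}\leq t_\alpha^j$, we have $t_\alpha\geq e^{h(\alpha)}$ for $\alpha$ with positive entries. For $d=1$, this is the lower bound by the $n$-th power of the capacity. Below, $\|\cdot\|$ is the Euclidean norm of $\R^d$.

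\begin{theorem}\label{Thm-Cheb}
Let $S\subset\C^d$ satisfy \eqref{S}. For almost every $\theta\in\Sigma$ and every $A>0$, there is $C$ such that
\[
\tau\bigl(\alpha/|\alpha|\bigr)^{|\alpha|}\leq t_\alpha\leq C\,\tau\bigl(\alpha/|\alpha|\bigr)^{|\alpha|}
\]
for all $\alpha$ with positive entries and $\bigl\|\alpha-|\alpha|\theta\bigr\|\leq A\sqrt{|\alpha|}$.
\end{theorem}
\begin{proof}
Let $f_\beta$ be the orthonormal polynomials for the order $\prec$, with leading coefficients $1/\ell_\beta>0$. Thus $\ell_\beta$ is the distance in $L^2(S)$ from $x^\beta$ to the span of the preceding monomials.

Fix $\beta$ and $N\geq\max(|\beta|,1)$, and take $w=(1+\varepsilon,1+\varepsilon^2,\ldots,1+\varepsilon^d)$. If $\varepsilon>0$ is small, then for $|\alpha|\leq N$ the monomials of smaller weight than $x^\alpha$ are exactly those which precede it. Put
\[
u(\sigma,x):=\max_{1\leq|\alpha|\leq N}\frac1{|\alpha|}\log^+\frac{|e^{-\langle w,\alpha\rangle\sigma}\,T_\alpha(\delta_\sigma x)|}{t_\alpha}.
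\]
For real $\sigma\geq0$, the polynomial in the numerator has bounded coefficients, and it tends to $x^\alpha$ as $\sigma\to\infty$. The linear parts of the terms with $|\alpha|=1$ form a triangular system with unit diagonal, so $u-\log^+|x|$ is bounded. By Lemma\,\ref{Lemma-Deg}, $\ell_\beta^2$ is at most the integral of $|x^\beta|^2$ over the set where $|x^\alpha|\leq t_\alpha$ for $1\leq|\alpha|\leq N$. Let $N\to\infty$, use $\frac1j\log t_{j\alpha}\to h(\alpha)$, and substitute $y_i=\log|x_i|$. With $\mathbf 1=(1,\ldots,1)$, we obtain
\begin{equation}\label{ell}
\ell_\beta^2\leq(2\pi)^d\int_Ye^{2\langle\beta+\mathbf 1,y\rangle}\,dy,\qquad Y:=\{y:\langle\cdot,y\rangle\leq h\ \text{on}\ (0,\infty)^d\}.
\end{equation}

By Alexandrov's theorem and homogeneity, the convex function $h$ is twice differentiable at almost every $\theta\in\Sigma$. Fix such a $\theta$ and put $b:=\nabla h(\theta)$. Then $h\geq\langle\cdot,b\rangle$, and $h(\theta+\eta)\leq\langle\theta+\eta,b\rangle+C\|\eta\|^2$ for small $\eta$. Let $b+y\in Y$ and $\xi:=-\langle\theta,y\rangle$. Then $\xi\geq\langle\eta,y\rangle-C\|\eta\|^2$ for all small $\eta$, so that
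\[
\xi\geq0,\qquad\|y\|\leq C\bigl(\sqrt\xi+\xi\bigr).
\]
In particular, the part of $Y$ where $\xi\leq s$ has volume at most $Cs(\sqrt s+s)^{d-1}$.

Suppose that $k:=|\beta|$ is large and $\|\beta-k\theta\|\leq2(A+1)\sqrt k$. Then
\[
2\langle\beta+\mathbf 1,y\rangle\leq-2k\xi+C\sqrt k\,\bigl(\sqrt\xi+\xi\bigr)\leq-k\xi+C,
\]
and \eqref{ell} gives
\begin{equation}\label{ell2}
\ell_\beta^2\leq Ce^{2\langle\beta,b\rangle}\int_0^\infty ke^{-ks}\,s\bigl(\sqrt s+s\bigr)^{d-1}ds\leq Ck^{-(d+1)/2}e^{2\langle\beta,b\rangle}.
\end{equation}

Now let $\alpha$ be as in the theorem, with $n:=|\alpha|$ large. Let $I$ be the set of all $\beta$ with $n/4\leq|\beta|\leq3n/4$ and $\|\beta-|\beta|\alpha/n\|\leq\sqrt n$. This set is invariant under $\beta\mapsto\alpha-\beta$, it has at least $cn^{(d+1)/2}$ elements, and \eqref{ell2} holds for each of them. The polynomial $P:=\sum_{\beta\in I}f_\beta f_{\alpha-\beta}$ has the leading monomial $x^\alpha$, with the coefficient
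\[
\sum_{\beta\in I}\frac1{\ell_\beta\,\ell_{\alpha-\beta}}\geq c\,n^{d+1}e^{-\langle\alpha,b\rangle}\geq c\,n^{d+1}e^{-h(\alpha)}.
\]
By Lemma\,\ref{Lemma-Product}, $\|P\|_S\leq Cn^{d+1}$. Hence $t_\alpha\leq Ce^{h(\alpha)}$.
\end{proof}

\begin{remark}
Condition \eqref{S} excludes subsets of $\R^d$. Our method does not decide whether the bounds of this paper hold for smooth bodies in $\R^d$, $d\geq2$.
\end{remark}

\end{document}
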